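# A short proof of the Hellus–Stückrad theorem on Matlis duals of local cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $(R,\mathfrak m)$ be a noetherian local ring of dimension $d\ge 2$ and $J$ an ideal with $\dim(R/J)=1$ and $H^d_J(R)=0$. In section 1 we give an elementary criterion for a module $H$ to map onto the cokernel of $H\to H_x$. In section 2 it yields an epimorphism $H^{d-1}_J(R)\to H^d_{\mathfrak m}(R)$. From this we read off the theorem of Hellus and Stückrad on the associated primes of the Matlis dual of $H^{d-1}_J(R)$.

*MSC:* 13D45, 13C05. *Key words:* Local cohomology, Matlis duality, associated primes.

## 0. Introduction and Motivation

Let $(R,\mathfrak m)$ be a noetherian local ring of dimension $d$, let $E$ be an injective hull of $R/\mathfrak m$, and put $D=\operatorname{Hom}_R(-,E)$. Matlis duals of local cohomology modules detect set-theoretic complete intersections. If $H^i_I(R)$ is non-zero only for $i=h$, then an $R$-regular sequence of length $h$ in $I$ generates $I$ up to radical exactly when it is also regular on $D(H^h_I(R))$ (see [4, corollary 1.1.4]). One therefore wants to know the associated primes of such duals.

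Hellus and Stückrad found them for one-dimensional ideals ([6, theorems 2.4 and 2.5]; see also [4, theorem 3.2.7]). Write $\operatorname{Assh}$ for the set of associated primes of maximal dimension. If $d\geq 2$, $\dim(R/J)=1$ and $H^d_J(R)=0$, then $\operatorname{Assh}(D(H^{d-1}_J(R)))=\operatorname{Assh}(R)$. If moreover $R$ is complete, then

$$\operatorname{Ass}_R(D(H^{d-1}_J(R)))=\{\mathfrak p\mid \dim(R/\mathfrak p)=d-1,\ \dim(R/(\mathfrak p+J))=0\}\cup\operatorname{Assh}(R).\tag{$*$}$$

The restriction $d\ge2$ is not stated in the arXiv version of [6], but both assertions are false for $d=1$. That case is settled in remark 2.3 (i).

The difficulty lies in showing that the primes of $\operatorname{Assh}(R)$ are associated. The proof in [6] first reduces to a complete domain. If $J$ has several minimal primes, a Mayer–Vietoris sequence gives an epimorphism $H^{d-1}_J(R)\to H^d_{\mathfrak m}(R)$, which suffices. If $J=P$ is prime, three more steps follow: a reduction to a Gorenstein ring by a lemma of Brodmann and Huneke [2], an identification of the dual with $\widehat{R_P}/R$ (later generalized in [5, section 1]), and a proof that $\widehat{R_P}/R_P$ is non-zero and torsion-free.

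We construct an epimorphism $H^{d-1}_J(R)\to H^d_{\mathfrak m}(R)$ directly, in all cases. This needs no change of ring and no case distinction, and it replaces all the steps just listed. Hartshorne–Lichtenbaum vanishing is used only at the very end, to describe the primes of dimension $d-1$ when $R$ is complete.

The closest recent work is that of Boix and Eghbali [1, section 2]. For regular $R$ they state the existence of the same epimorphism, starting from the exact sequence (B) below, as we do. They obtain an epimorphism onto $(0:_Ey^k)$ for each $k$, where $y$ is a parameter of $R/J$, and infer one onto the union $E$. We do not see how to justify this inference as it stands, since the natural maps form an inverse system rather than a direct one. Our lemma 1.1 supplies the required map. For regular local rings containing a field, it is known more generally that $(0)$ is associated to every non-zero $D(H^i_I(R))$ with $I\ne0$. This is proved by successive approximation, using Frobenius in [7] and $\mathcal D$-modules and Baire's theorem in [8].

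Section 1 contains the construction and the standard facts we need. The idea of multiplying by an infinite series of fractions comes from [6, lemma 1.1]. There it is applied to $H^m_{(x_1,\dots,x_m)R}(R)$, and surjectivity is checked on explicit Čech generators by means of Hankel matrices. We instead choose the terms of the series recursively, as in a gliding hump argument, so that no presentation of the module is needed. Section 2 contains the proof of the theorem.

## 1. Preliminaries

**1.1 Lemma**

*Let $R$ be a commutative ring, $a,x\in R$, and $H$ an $R$-module each of whose elements is killed by a power of $a$. Let $T$ be the cokernel of the canonical map $H\to H_x$. If $T$ is countably generated and $aT=T$, then there is an $R$-epimorphism $H\to T$.*

Proof: Let $t_1,t_2,\dots$ generate $T$, and write $[u]\in T$ for the class of $u\in H_x$. We recursively choose $\xi_n\in a^nR_x$ and $h_n\in H$ such that

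$$[\xi_nh_n]=t_n\qquad\text{and}\qquad[\xi_ih_j]=0\quad\text{for } i\ne j.$$

Suppose $\xi_i$ and $h_i$ have been chosen for $i<n$. Take $k\ge n$ so large that, for all $i<n$, we have $a^kh_i=0$ and $x^k\xi_i\in\operatorname{im}(R\to R_x)$. Since $T=a^kT$, we can write $t_n=[a^kh/x^l]$ with $h\in H$ and $l\ge0$. Put

$$\xi_n:=\frac{a^k}{x^{k+l}},\qquad h_n:=x^kh.$$

Then $[\xi_nh_n]=t_n$. For $i<n$ we have $\xi_nh_i=0$, and $\xi_ih_n=(x^k\xi_i)h$ lies in the image of $H$, so $[\xi_ih_n]=0$. This completes the recursion.

Because $\xi_n\in a^nR_x$, every $h\in H$ satisfies $\xi_nh=0$ for all large $n$. Hence

$$f:H\to T,\qquad f(h):=\sum_{n\ge1}[\xi_nh]$$

is well defined and $R$-linear. It is surjective because $f(h_n)=t_n$ for all $n$. ∎

From here on $(R,\mathfrak m)$ is noetherian and local. Besides the formal properties of local cohomology, we use three textbook results.

**(A)** (Grothendieck, [3, 6.1.2 and 6.1.4].) For every ideal $I$ and $R$-module $M$, one has $H^i_I(M)=0$ for $i>\dim(\operatorname{Supp}M)$. If $M\neq0$ is finitely generated, then $H^{\dim M}_{\mathfrak m}(M)\ne0$.

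**(B)** ([3, 8.1.2].) For every ideal $I$, every $x\in R$ and every $i$, there is an exact sequence
$$H^{i}_I(R)\to H^{i}_I(R)_x\to H^{i+1}_{I+xR}(R)\to H^{i+1}_I(R)$$
whose first map is the canonical one. This holds over any noetherian ring.

**(C)** (Hartshorne–Lichtenbaum, [3, 8.2.1].) If $I$ is a proper ideal of a complete noetherian local domain $A$, then $H^{\dim A}_I(A)\ne0$ if and only if $\dim(A/I)=0$.

The next lemma is well known; compare the proof of [6, theorem 1.3].

**1.2 Lemma**

*Let $I$ be an ideal and $c\ge0$ an integer such that $H^i_I(R)=0$ for all $i>c$.*

*(i) For every ideal $\mathfrak b$ one has $H^c_I(R)/\mathfrak bH^c_I(R)\cong H^c_I(R/\mathfrak b)$.*

*(ii) A prime $\mathfrak p$ with $\dim(R/\mathfrak p)\le c$ is associated to $D(H^c_I(R))$ if and only if $H^c_I(R/\mathfrak p)\ne0$.*

Proof: (i) If $H^{i+1}_I$ is the zero functor, then $H^i_I$ is right exact. As it commutes with direct sums, it is then isomorphic to $H^i_I(R)\otimes_R-$. By (A) this applies for large $i$, and by descending induction it applies for $i=c$.

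(ii) By (i), the submodule of $D(H^c_I(R))$ killed by an ideal $\mathfrak b$ is isomorphic to $D(H^c_I(R/\mathfrak b))$. So $\mathfrak b$ kills a non-zero element if and only if $H^c_I(R/\mathfrak b)\ne0$. This gives "only if". Conversely, if $H^c_I(R/\mathfrak p)\ne0$, then some non-zero element has annihilator $\mathfrak b\supseteq\mathfrak p$. Then $H^c_I(R/\mathfrak b)\ne0$, so $\dim(R/\mathfrak b)\ge c\ge\dim(R/\mathfrak p)$ by (A). Hence $\mathfrak b=\mathfrak p$. ∎

## 2. Results

**2.1 Theorem**

*Let $(R,\mathfrak m)$ be a noetherian local ring of dimension $d\ge2$, and let $J$ be an ideal with $\dim(R/J)=1$ and $H^d_J(R)=0$. Then there is an $R$-epimorphism*
$$H^{d-1}_J(R)\to H^d_{\mathfrak m}(R).$$

Proof: Put $H:=H^{d-1}_J(R)$ and choose $x\in\mathfrak m$ with $\sqrt{J+xR}=\mathfrak m$. By (B) and $H^d_J(R)=0$, the cokernel of $H\to H_x$ is isomorphic to
$$T:=H^d_{\mathfrak m}(R)=\varinjlim_n\operatorname{Ext}^d_R(R/\mathfrak m^n,R).$$
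Each Ext module is finitely generated, so $T$ is countably generated.

Since $\dim(R/J)<d$, none of the finitely many primes in $\operatorname{Assh}(R)$ contains $J$. Choose $a\in J$ outside their union. Then $\dim(R/aR)<d$, so $T/aT\cong H^d_{\mathfrak m}(R/aR)=0$ by lemma 1.2 (i) and (A). As $a\in J$, every element of $H$ is killed by a power of $a$. Now lemma 1.1 applies. ∎

**2.2 Theorem** (Hellus–Stückrad)

*Under the hypotheses of theorem 2.1,*
$$\operatorname{Ass}_R(D(H^{d-1}_J(R)))=\{\mathfrak p\in\operatorname{Spec}(R)\mid\dim(R/\mathfrak p)=d-1,\ H^{d-1}_J(R/\mathfrak p)\ne0\}\cup\operatorname{Assh}(R).$$
*In particular, $\operatorname{Assh}(D(H^{d-1}_J(R)))=\operatorname{Assh}(R)$. If $R$ is complete, then $(*)$ holds.*

Proof: Let $\mathfrak p$ be a prime with $\dim(R/\mathfrak p)=d$, that is, $\mathfrak p\in\operatorname{Assh}(R)$. By (A) and lemma 1.2 (ii) with $I=\mathfrak m$ and $c=d$, it is associated to $D(H^d_{\mathfrak m}(R))$. By theorem 2.1 this module embeds in $D(H^{d-1}_J(R))$, so $\mathfrak p$ is associated to the latter as well.

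Now let $\dim(R/\mathfrak p)\le d-1$. By lemma 1.2 (ii) with $I=J$ and $c=d-1$, the prime $\mathfrak p$ is associated to $D(H^{d-1}_J(R))$ if and only if $H^{d-1}_J(R/\mathfrak p)\ne0$. By (A) this forces $\dim(R/\mathfrak p)=d-1$, which proves the displayed formula.

Finally, let $R$ be complete and $\dim(R/\mathfrak p)=d-1$. Applying (C) to $A=R/\mathfrak p$ shows that $H^{d-1}_J(R/\mathfrak p)\ne0$ if and only if $\dim(R/(\mathfrak p+J))=0$. This gives $(*)$. ∎

**2.3 Remarks**

(i) Suppose $d=\dim(R/J)=1$. Then $J$ lies in a minimal prime, so $H^0_J(R)$ is a non-zero finitely generated module. Its dual is non-zero and $\mathfrak m$-torsion, and therefore
$$\operatorname{Ass}_R(D(H^0_J(R)))=\{\mathfrak m\}.$$
Thus for $d=1$ the term $\operatorname{Assh}(R)$ must be deleted from $(*)$. An example satisfying all the other hypotheses is $R=k[[t]]$, $J=0$, with $k$ a field.

(ii) Lemma 1.1 also gives [6, theorem 1.2]. Let $R$ be any noetherian ring, $I=(x_1,\dots,x_m)R$ with $m\ge1$, and $y\in R$. By (B), the cokernel of $H^m_I(R)\to H^m_I(R)_y$ is $T=H^{m+1}_{I+yR}(R)$. The Čech complex shows that $T$ is a quotient of $R_{x_1\cdots x_my}$, so $T$ is countably generated and $x_1T=T$. Lemma 1.1 with $a=x_1$ and $x=y$ gives an epimorphism $H^m_I(R)\to T$. Iterating and tensoring with an $R$-module $M$, we obtain an epimorphism
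$$H^m_I(M)\to H^{m+n}_{I+(y_1,\dots,y_n)R}(M)$$
for all $y_1,\dots,y_n\in R$.
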